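\documentclass[prd,showpacs,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sw}{\mathcal{S}}

\begin{document}

\title{Convergence of Iterated Ermakov-Pinney Solutions for Time-Dependent Quantum Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ermakov-Pinney amplitude of an oscillator with a slowly-varying frequency $\omega(t)$ can be approximated by an iteration that starts from the WKB amplitude and defines the adiabatic vacua of increasing order. We determine when this iteration converges at a fixed rate of variation. If $\omega^2$ is meromorphic in the complex time plane, or obeys an autonomous first-order algebraic differential equation, the iteration converges if and only if $\omega=1/(at^2+bt+c)$ with $b^2-4ac<4$. For an arbitrary analytic frequency, one complex turning point of any multiplicity prevents convergence. The frequencies for which the iteration does converge nevertheless form an infinite-dimensional family. We construct all of them, show that they are analytic, and put them in one-to-one correspondence with the convergent sequences in $\mathbb{R}^2$. They include periodic frequencies for which the iteration converges to an exact solution uniformly for all times without terminating.
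\end{abstract}

\pacs{03.65.Sq, 02.30.Hq, 03.65.Ge\\Keywords: Time-dependent oscillator, Ermakov-Pinney solution, Adiabatic vacuum, WKB method}

\maketitle

\section{Introduction}\label{sec1}

An oscillator whose frequency changes in time is the basic model of a quantum system driven out of its ground state. It describes a mode of a field in an expanding universe \cite{parker} and a mode of a charged field in an electric pulse \cite{dabrowski-dunne}. Its quantum evolution is fixed by one positive function, the amplitude that solves the equation of Ermakov and Pinney \cite{ermakov,pinney}, because this amplitude determines the invariant of Lewis and Riesenfeld and thereby the wave functions \cite{lewis-riesenfeld}.

Kim and Kim constructed exactly solvable oscillators by prescribing the amplitude and reading off the frequency \cite{kim-kim}. For the opposite problem, in which a slowly-varying frequency is given, they proposed an iteration for the amplitude. They left open its structure and its relation to the WKB (Wentzel-Kramers-Brillouin) method, and they asked for further exact models. The same recursion occurs in older work on higher-order WKB approximations \cite{kulsrud,chakraborty} and on phase functions \cite{spigler-vianello}. L\"{u}ders and Roberts, following Parker, used it to define adiabatic vacua \cite{parker,luders-roberts}.

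Schemes of this kind are generally regarded as asymptotic. Berry found that the corrections in his adiabatic iteration first decrease and then grow factorially \cite{berry}. Gjaja and Bhattacharjee found such growth for oscillators, including a reflectionless one \cite{gjaja1,gjaja2}. The optimal truncation of the WKB series and of a related Riccati iteration has been estimated in Refs.~\cite{winitzki,arnold,agocs-barnett}. Recently Bhattacharjee linearized the present iteration about the exact one-soliton solution and showed that this fixed point is unstable \cite{bhattacharjee}. Instability alone does not decide convergence: the starting point, which is fixed by the frequency, might lie on the stable manifold. We shall see that this does happen. To our knowledge, no necessary and sufficient condition for convergence has been given.

In this paper, we solve the convergence problem without assuming any small parameter. Our main result (Theorem \ref{thm-class}) covers every $\omega^2$ that is meromorphic in $t$, or algebraic in $t$, in $e^{\lambda t}$ or in an elliptic function. Among these frequencies, the iteration converges only for
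\begin{eqnarray}\label{family}
\omega(t)=\frac{1}{at^2+bt+c},\qquad b^2-4ac<4 .
\end{eqnarray}
For all the others it fails at every fixed rate of variation, even when no particles are produced and even when the WKB series converges. Outside these classes the answer is different. We parametrize all frequencies with a convergent iteration (Theorem \ref{thm-param}), find periodic ones among them (Theorem \ref{thm-per}), and prove that none has a complex turning point (Theorem \ref{thm-turn}). The main tool is to treat all the iterates together as one ordinary differential equation in a space of sequences.

The paper proceeds as follows. Section \ref{sec2} sets up the iteration, and Section \ref{sec3} relates its convergence to that of the adiabatic vacua. In Section \ref{sec4}, we construct the convergent frequencies. In Section \ref{sec5}, we continue the convergence into the complex domain and exclude turning points. In Section \ref{sec6}, we prove the classification and compare the iteration with the WKB series.

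\section{Iterated Ermakov-Pinney Solution}\label{sec2}

We take a smooth positive frequency, unit mass and $\hbar=1$. The function $w=\xi\exp(-i\int dt/2\xi^2)$ solves $\ddot w+\omega^2w=0$ exactly when
\begin{eqnarray}\label{ep}
\ddot\xi+\omega^2\xi=\frac{1}{4\xi^3}.
\end{eqnarray}
The correction term $f$ in the scheme of Ref.~\cite{kim-kim} equals $-\ddot\xi/\xi$, so that the scheme reads
\begin{eqnarray}\label{scheme}
\xi_0=\frac{1}{\sqrt{2\omega}},\qquad \frac{1}{4\xi_{n+1}^4}=\omega^2+\frac{\ddot\xi_n}{\xi_n}.
\end{eqnarray}
Setting $Q=\omega^2$ and $U_n=1/(4\xi_n^4)$, we obtain the rational recursion
\begin{eqnarray}\label{rec}
U_0=Q,\qquad U_{n+1}=Q+\Sw[U_n],\qquad \Sw[U]=-\frac{\ddot U}{4U}+\frac{5\dot U^2}{16U^2}.
\end{eqnarray}
With the convention $U_{-1}=1$, it also holds for $n=-1$. A positive fixed point $U=Q+\Sw[U]$ gives an exact solution $\xi=(4U)^{-1/4}$ of Eq.~(\ref{ep}). We say that the iteration terminates if $U_{N+1}=U_N$ for some $N$.

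Two properties of $\Sw$ will be used repeatedly. First, direct substitution gives
\begin{eqnarray}\label{diff}
\Sw[e^fU]-\Sw[U]=-\frac{\ddot f}{4}+\frac{\dot f^2}{16}+\frac{\dot f\,\dot U}{8U}.
\end{eqnarray}
In particular, $\Sw$ is unchanged when $U$ is multiplied by a constant. If the right-hand side vanishes identically and $f$ is holomorphic and nonconstant, then $\dot U/U=2\ddot f/\dot f-\dot f/2$. Hence, for holomorphic $f$,
\begin{eqnarray}\label{rigid}
\Sw[e^fU]=\Sw[U],\quad \dot f\not\equiv0\quad\Longrightarrow\quad U=C\dot f^2e^{-f/2}\ \mbox{has no poles}.
\end{eqnarray}
Second, if $U$ is meromorphic of order $m\in\mathbb{Z}$ at $p$, that is, $U\sim Cx^m$ with $x=t-p$, then
\begin{eqnarray}\label{local}
\Sw[U]=\frac{m(m+4)}{16x^2}+O\Bigl(\frac1x\Bigr).
\end{eqnarray}

In terms of $u_n=\ln U_n$, the recursion becomes a chain of second-order equations,
\begin{eqnarray}\label{chain}
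\ddot u_n=\frac14\dot u_n^2+4\bigl(Q-e^{u_{n+1}}\bigr),\qquad Q=e^{u_0}.
\end{eqnarray}
Differentiating this chain $k$ times expresses the derivatives of order $k+2$ through those of order at most $k+1$. Induction on $k$ gives the following uniqueness statement.

\begin{lemma}\label{lem-uniq}
Let $Q$ be holomorphic at $p$. Let $(U_n)_{n\ge N}$ be holomorphic and nonzero at $p$ and satisfy $U_{n+1}=Q+\Sw[U_n]$. Then the $U_n$ are determined by $Q$ and the numbers $U_n(p)$, $\dot U_n(p)$, $n\ge N$. If $N=0$ and $U_0=Q$, these numbers also determine $Q$.
\end{lemma}

Finally, we find the frequencies for which $U_1=\kappa U_0$ with a constant $\kappa$. In that case $\ddot\xi_0=(\kappa-1)/(4\xi_0^3)$, so the third derivative of $2\xi_0^2=1/\omega$ vanishes. Conversely, $1/\omega=at^2+bt+c$ gives
\begin{eqnarray}\label{first}
U_1=\Bigl(1+ac-\frac{b^2}{4}\Bigr)Q,\qquad U_2=U_1 .
\end{eqnarray}
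Thus $U_1$ is a positive multiple of $U_0$ precisely for the family in Eq.~(\ref{family}), and $\xi_1$ is then exact.

\section{Connection to Adiabatic Vacua}\label{sec3}

The amplitude $\xi_n$ is real and finite only where $U_n>0$. At a time $t_0$ it defines the adiabatic vacuum of order $n$, which is the ground state of the corresponding invariant \cite{kim-kim,luders-roberts}:
\begin{eqnarray}
\Psi^{(n)}(q)=\Bigl(\frac{{\rm Re}\,z_n}{\pi}\Bigr)^{1/4}e^{-z_nq^2/2},\qquad z_n=e^{u_n(t_0)/2}+\frac{i}{4}\dot u_n(t_0).
\end{eqnarray}
A Gaussian integral gives $|\langle\Psi^{(n)}|\Psi^{(m)}\rangle|^2=1/\cosh(d/2)$, where $d$ is the hyperbolic distance between $z_n$ and $z_m$ in the right half-plane. The vacua therefore converge, up to phases, exactly when $z_n$ converges in that half-plane. Accordingly, we say that the iteration \emph{converges at $t_0$} if every $U_n(t_0)$ is positive and the sequence
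\begin{eqnarray}\label{data}
\bigl(u_n(t_0),\dot u_n(t_0)\bigr)_{n\ge0}
\end{eqnarray}
converges in $\mathbb{R}^2$. This condition involves a single instant, and it follows from pointwise convergence on an interval.

\begin{lemma}\label{lem-point}
Suppose that all $U_n$ are positive on an open interval $I$ and converge pointwise to a finite positive limit. Then $u_n$, $\dot u_n$ and $\ddot u_n$ converge locally uniformly on $I$.
\end{lemma}

\noindent\emph{Proof.} Near any point of $I$, choose a positive solution $y$ of $\ddot y+Qy=0$ and put $s=\int dt/y^2$. Equation (\ref{scheme}) gives
\begin{eqnarray}
\frac{d^2}{ds^2}\Bigl(\frac{\xi_n}{y}\Bigr)=y^3(\ddot\xi_n+Q\xi_n)=y^3\xi_nU_{n+1}>0 .
\end{eqnarray}
Convex functions that converge pointwise on an open interval converge locally uniformly. So $\xi_n$ converges locally uniformly to a continuous positive function, and $\ddot\xi_n=(U_{n+1}-Q)\xi_n$ converges locally uniformly as well. The inequality $\|\dot g\|_\infty\le C(\|g\|_\infty+\|\ddot g\|_\infty)$ on a compact interval then gives the convergence of $\dot\xi_n$. \hfill$\square$

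\section{Construction of Convergent Frequencies}\label{sec4}

In Ref.~\cite{kim-kim}, a frequency is constructed from a prescribed amplitude. Here we construct it from the prescribed sequence of its adiabatic vacua at one instant.

\subsection{General Behavior}

\begin{theorem}\label{thm-param}
(i) Every convergent sequence in $\mathbb{R}^2$ is the sequence (\ref{data}) of exactly one germ of a positive real-analytic frequency at $t_0$.

(ii) For this frequency, $U_n$ converges uniformly on a complex disc about $t_0$ to a holomorphic zero-free function $U$, and $\xi=(4U)^{-1/4}$ solves Eq.~(\ref{ep}).

(iii) A smooth frequency that satisfies the hypothesis of Lemma \ref{lem-point} is real-analytic on $I$. Near each point of $I$ it is one of the frequencies in (i).
\end{theorem}

\noindent\emph{Proof.} Let $\mathsf{c}$ be the Banach algebra of convergent complex sequences with the supremum norm. Equation (\ref{chain}) is an autonomous differential equation for $(u_n,\dot u_n)_{n\ge0}\in\mathsf{c}\times\mathsf{c}$. Its right-hand side is built from products, the exponential, the shift $n\to n+1$, and the map that sends $u$ to the constant sequence $u_0$. It is therefore holomorphic, and Lipschitz on bounded sets.

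Picard iteration gives a holomorphic solution on a closed disc about $t_0$ for any initial value. For real data this solution is real on the real axis. The functions $Q=e^{u_0}$ and $U_n=e^{u_n}$ satisfy Eq.~(\ref{rec}), and Lemma \ref{lem-uniq} gives uniqueness. This proves (i).

The image of the disc is compact in $\mathsf{c}\times\mathsf{c}$, and the sequences in a compact subset of $\mathsf{c}$ converge uniformly. Thus $u_n$ converges uniformly on the disc, and all its derivatives converge in the interior. Passing to the limit in Eq.~(\ref{rec}) proves (ii).

In case (iii), Lemma \ref{lem-point} shows that $t\mapsto(u_n(t),\dot u_n(t))_n$ is a locally Lipschitz curve in $\mathsf{c}\times\mathsf{c}$. It solves the integral form of Eq.~(\ref{chain}). By uniqueness for Lipschitz equations, it coincides locally with the holomorphic solution. \hfill$\square$

An analytic frequency whose iteration converges at $t_0$ is, by uniqueness, the frequency that (i) assigns to its own sequence. The construction is therefore exhaustive. It also shows that the convergence may be arbitrarily slow or fast.

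\subsection{Terminating Behavior}

Suppose that the sequence (\ref{data}) is constant for $n\ge N$. Lemma \ref{lem-uniq}, applied to $(U_n)_{n\ge N}$ and $(U_{n+1})_{n\ge N}$, gives $U_{N+1}=U_N$. The frequencies for which $\xi_N$ is exact thus form a family with $2N+2$ parameters.

This family can be generated by linear equations. With $U=U_N$, we make the Liouville transformation
\begin{eqnarray}\label{liouville}
\theta=\int\sqrt U\,dt,\qquad y_n=(U/U_n)^{1/4}.
\end{eqnarray}
Equation (\ref{diff}) with $f=-4\ln y_n$ gives $\Sw[U_n]-\Sw[U]=Uy_n''/y_n$, where a prime denotes $d/d\theta$. The recursion becomes
\begin{eqnarray}\label{tower}
y_N=1,\qquad y_n''=\bigl(y_{n+1}^{-4}-1\bigr)y_n,\quad n=N-1,\dots,-1 .
\end{eqnarray}
Conversely, take positive solutions of Eq.~(\ref{tower}) and define $dt=d\theta/y_{-1}^2$, $U=y_{-1}^4$ and $U_n=Uy_n^{-4}$. Then $U_{n+1}-\Sw[U_n]$ equals $U-\Sw[U]$ for every $n$, and the case $n=-1$ identifies this function with $U_0$. Every terminating model and its exact solution are therefore given by
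\begin{eqnarray}\label{models}
t=\int\frac{d\theta}{y_{-1}^2},\qquad \omega=\frac{y_{-1}^2}{y_0^2},\qquad w=\frac{e^{-i\theta}}{\sqrt2\,y_{-1}} .
\end{eqnarray}

As an example with $N=2$ and $\beta>0$, we may take
\begin{eqnarray}
y_1=\Bigl(1+\frac{\beta^2}{4}\Bigr)^{-1/4},\qquad y_0=e^{-\beta\theta/2},\qquad y_{-1}=K_{i/\beta}\Bigl(\frac{e^{\beta\theta}}{\beta}\Bigr),
\end{eqnarray}
where $K$ is the modified Bessel function. As $\theta$ runs from the largest zero of $y_{-1}$ to infinity, $t$ covers the whole real line. For the pulse $\omega=e^{\beta\theta}y_{-1}^2$, the second iterate is exact and the first is not.

\subsection{Periodic Behavior}

Theorem \ref{thm-param} is local in time. We now find bounded frequencies for which the iteration converges for all times without terminating. We choose the unit of time so that $\omega$ is close to $1$. Fix a period $\tau>0$ with $\tau\notin\pi\mathbb{Z}$, and let $\Pi$ project onto the Fourier modes $e^{ikt}$ with $k\in(2\pi/\tau)\mathbb{Z}$ and $|k|<2$. These are the modes below the parametric resonance.

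\begin{theorem}\label{thm-per}
For every sufficiently small real trigonometric polynomial $\varphi=\Pi\varphi$, there is a positive, $\tau$-periodic, real-analytic frequency with $\Pi\ln\omega^2=\varphi$ whose iterates are positive and converge uniformly on $\mathbb{R}$ to an exact solution. If $\varphi$ is not constant, the iteration does not terminate.
\end{theorem}

\noindent\emph{Proof.} We use Perron's method for stable manifolds. For $s=0,2$, let $A^s$ be the space of real $\tau$-periodic functions with finite norm $\|u\|_s=\sum_k(1+k^2)^{s/2}|\hat u(k)|$. Let $E^s$ be the space of convergent sequences in $A^s$ with the supremum norm. Since $A^0$ is a Banach algebra, the map
\begin{eqnarray}
\Phi(u)=\Bigl(\Bigl(e^{u_{n+1}}-e^{u_0}+\frac{\ddot u_n}{4}-\frac{\dot u_n^2}{16}\Bigr)_{n\ge0},\ \Pi u_0\Bigr)
\end{eqnarray}
is smooth from $E^2$ to $E^0\times\Pi A^0$, and $\Phi(0)=0$. To invert its derivative at $0$, we must solve
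\begin{eqnarray}
\hat v_{n+1}-\hat v_0-\mu\hat v_n=\hat g_n,\qquad \mu=\frac{k^2}{4},
\end{eqnarray}
for each mode, with $\Pi v_0$ given. The multiplier $\mu$ is the one found in Ref.~\cite{bhattacharjee}. By the choice of $\tau$, it never equals $1$.

For the finitely many modes with $\mu<1$, the value $\hat v_0$ is given. The forward recursion then yields a convergent sequence, bounded by a constant times the data. For $\mu>1$, the only bounded solution is
\begin{eqnarray}
\hat v_n=-\sum_{j\ge0}\frac{\hat v_0+\hat g_{n+j}}{\mu^{j+1}},\qquad \hat v_0=-\Bigl(1-\frac1\mu\Bigr)\sum_{j\ge0}\frac{\hat g_j}{\mu^{j+1}} .
\end{eqnarray}
Let $\mu_*$ be the smallest multiplier above $1$. Because $1+k^2\le5\mu$ for these modes, summation over $k$ gives
\begin{eqnarray}
\|(1-\Pi)v_n\|_2&\le& C\sum_{j\ge0}\mu_*^{-j}\bigl(\|g_j\|_0+\|g_{n+j}\|_0\bigr),\nonumber\\
\|(1-\Pi)(v_n-v_m)\|_2&\le& C\sum_{j\ge0}\mu_*^{-j}\|g_{n+j}-g_{m+j}\|_0 .
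\end{eqnarray}
Hence $v\in E^2$, and the derivative is an isomorphism. The inverse function theorem solves $\Phi(u)=(0,\varphi)$ for small $\varphi$. The resulting $u_n$ obey Eq.~(\ref{chain}) and are therefore smooth. They converge uniformly, and Theorem \ref{thm-param} shows that $\omega=e^{u_0/2}$ is analytic and that the limit is exact.

For the last assertion, we use the identity
\begin{eqnarray}\label{wronsk}
\frac{d}{dt}\bigl(\dot\xi_n\xi_{n-1}-\xi_n\dot\xi_{n-1}\bigr)=(U_{n+1}-U_n)\,\xi_n\xi_{n-1},\qquad n\ge0 .
\end{eqnarray}
If $U_{n+1}=U_n$, then $\xi_n/\xi_{n-1}$ is monotone and periodic, so $U_n=\kappa U_{n-1}$ with a constant $\kappa$. For $n\ge1$, we integrate Eq.~(\ref{wronsk}) with index $n-1$ over a period and obtain $\kappa=1$. Descending to $n=0$, we find that $Q=\kappa U_{-1}$ is constant. \hfill$\square$

This family has $2\lfloor\tau/\pi\rfloor+1$ parameters, so it grows as the modulation becomes slower.

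\section{Obstruction from Complex Turning Points}\label{sec5}

Let $Q$ be analytic at $t_0$. Let $X$ be a simply connected Riemann surface, with a locally biholomorphic map $t:X\to\mathbb{C}$ and a base point over $t_0$, to which $Q$ extends holomorphically. Any point reached by holomorphic continuation along a path belongs to such a surface. If all $U_n(t_0)$ are positive, Eq.~(\ref{rec}) extends the $U_n$ to meromorphic functions on $X$.

\begin{theorem}\label{thm-turn}
If the iteration converges at $t_0$, then every $U_n$ is holomorphic and zero-free on $X$, and $U_n$ converges locally uniformly on $X$ to a zero-free limit. In particular, the iteration converges at no time if a holomorphic continuation of $\omega^2$ has a zero.
\end{theorem}

\noindent\emph{Proof.} We first extend the convergence away from a discrete set. We then show that a zero of an iterate would force termination, and finally that such a termination contradicts positivity.

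\emph{Step 1.} Let $U$ be the limit near $t_0$ given by Theorem \ref{thm-param}. The fixed-point equation for $G=U^{-1/2}$ is $2G\ddot G-\dot G^2+4QG^2=4$. Its derivative is the linear Gel'fand-Dikii equation $\dddot G+4Q\dot G+2\dot QG=0$ \cite{gelfand-dikii}. Thus $G$ extends holomorphically to $X$. Its zero set $Z$ is discrete, and $U=G^{-2}$ is a zero-free holomorphic fixed point on the connected set $X\setminus Z$.

By Eq.~(\ref{diff}), the functions $Ue^{v_n}$ satisfy the recursion exactly when
\begin{eqnarray}\label{tail}
\ddot v_n=\frac{\dot U}{2U}\dot v_n+\frac{\dot v_n^2}{4}-4U\bigl(e^{v_{n+1}}-1\bigr).
\end{eqnarray}
For any $N$, the equations with $n\ge N$ form one closed equation on $\mathsf{c}_0\times\mathsf{c}_0$, where $\mathsf{c}_0$ is the space of null sequences. Let $D$ be a coordinate disc with closure in $X\setminus Z$. The right-hand side is holomorphic, vanishes at $v=\dot v=0$, and is Lipschitz on the unit ball, uniformly over $D$. By Picard iteration and Gronwall's inequality along segments, there is a $\delta>0$ such that data of norm less than $\delta$ at any point of $D$ generate a holomorphic solution on all of $D$. This $\delta$ does not depend on $N$.

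Call $p\in X\setminus Z$ good if $U_n$ is holomorphic at $p$ for large $n$, with $U_n(p)\to U(p)$ and $\dot U_n(p)\to\dot U(p)$. If $D$ contains a good point, the data of $\ln(U_n/U)$, $n\ge N$, at that point have norm less than $\delta$ for large $N$. By Lemma \ref{lem-uniq}, the solution that they generate satisfies $Ue^{v_n}=U_n$. So the $U_n$ with $n\ge N$ are holomorphic and zero-free on $D$, and they converge to $U$ locally uniformly there. The good points therefore form an open and closed subset of $X\setminus Z$. It contains the base point, so it is all of $X\setminus Z$.

\emph{Step 2.} On $X$, the poles of $U_n$ have order at most two. By Eq.~(\ref{local}), a zero or pole of $U_n$ is therefore a double pole of $U_{n+1}$, and hence of all later iterates. Step 1 shows that it must lie in $Z$.

Suppose that $U_j$ has a zero of order $m\ge1$ at $p$. Choose a closed disc about $p$ that contains no other point of $Z$. With $x=t-t(p)$, Eq.~(\ref{local}) gives
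\begin{eqnarray}\label{poles}
U_{j+1}\sim\frac{m(m+4)}{16x^2},\qquad U_n=-\frac{e^{h_n(x)}}{4x^2}\quad(n\ge j+2),
\end{eqnarray}
where $h_n=\sum_{k\ge1}h_{n,k}x^k$ is holomorphic on the disc. The functions $e^{h_n}$ converge uniformly on the boundary circle, and hence on the disc. It follows that each coefficient $h_{n,k}$ converges as $n\to\infty$.

Substituting Eq.~(\ref{poles}) into Eq.~(\ref{rec}), we find
\begin{eqnarray}\label{hrec}
e^{h_{n+1}}=1-4x^2Q+x^2\ddot h_n+x\dot h_n-\frac{x^2\dot h_n^2}{4}.
\end{eqnarray}
The coefficient of $x$ gives $h_{n+1,1}=h_{n,1}$. Let $k\ge2$, and assume that $h_{n,l}$ is independent of $n\ge j+2$ for all $l<k$. The coefficient of $x^k$ then gives
\begin{eqnarray}
h_{n+1,k}=k^2h_{n,k}+C_k ,
\end{eqnarray}
with $C_k$ independent of $n$. A convergent solution of this recursion is constant. By induction on $k$, we conclude that $U_{j+3}=U_{j+2}$.

\emph{Step 3.} The last equality means that $\Sw[U_{j+1}]=\Sw[U_{j+2}]$. The ratio $U_{j+1}/U_{j+2}$ is holomorphic and nonzero at $p$, while $U_{j+2}$ has a pole there. By Eq.~(\ref{rigid}), the ratio is constant, and Eq.~(\ref{poles}) gives its value:
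\begin{eqnarray}
\frac{U_{j+1}}{U_{j+2}}=-\frac{m(m+4)}{4}<0 .
\end{eqnarray}
This is impossible, because both iterates are positive at $t_0$.

Thus no iterate has a zero on $X$, and by Eq.~(\ref{rec}) none has a pole. The maximum principle extends the locally uniform convergence across $Z$. So $U=G^{-2}$ is holomorphic on $X$, and $Z$ is empty. \hfill$\square$

\section{Classification for Meromorphic and Algebraic Frequencies}\label{sec6}

Theorem \ref{thm-turn} does not by itself settle frequencies without turning points, such as $e^{-t^2}$ or $1/\cosh t$. We now treat two whole classes.

\begin{theorem}\label{thm-class}
Let $Q=\omega^2$ be positive and real-analytic near $t_0$. Suppose that either

(a) $Q$ extends to a meromorphic function on $\mathbb{C}$, or

(b) $F(Q,\dot Q)=0$ for some nonzero polynomial $F$ with constant coefficients.

\noindent Then the iteration converges at $t_0$ if and only if $\omega$ belongs to the family (\ref{family}).
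\end{theorem}

Sufficiency follows from Eq.~(\ref{first}). For necessity, we assume convergence at $t_0$. By Section \ref{sec2}, it is enough to show that $U_1/U_0$ is constant.

\subsection{Meromorphic Frequencies}

We apply Theorem \ref{thm-turn} to the universal cover of the plane with the poles of $Q$ removed. All $U_n$ are meromorphic on $\mathbb{C}$. Away from the poles of $Q$, they have no zeros or poles and converge locally uniformly to a zero-free function. Let $p$ be a pole of $Q$ of order $k$, and let $m_n$ be the order of $U_n$ at $p$. By the argument principle on a small circle, $m_n$ is eventually constant. There are three cases.

If $k\ge3$, then $m_n=-k$ for all $n$, since $\Sw[U_n]$ has at most a double pole.

If $k=1$ and $Q\sim\alpha/x$, then $U_1\sim-3/(16x^2)$ and $U_n=-e^{h_n}/(4x^2)$ for $n\ge2$. Equation (\ref{hrec}) still holds and gives $h_{n+1,1}=h_{n,1}-4\alpha$. This contradicts the convergence of $x^2U_n$ on a disc about $p$, so there are no simple poles.

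If $k=2$ and $Q\sim\alpha/x^2$, then $x^2U_{n+1}\to\alpha-1/4+(m_n+2)^2/16$ as $x\to0$. For $\alpha=1/4$, exactly one of $m_n$ and $m_{n+1}$ would equal $-2$ for each $n$, which is impossible. Hence $\gamma=\alpha-1/4\ne0$, and $U_n\sim\gamma/x^2$ for all $n\ge1$.

All iterates thus have the same poles as $Q$, with the same orders, and no zeros. We may write $U_{n+1}=e^{f_n}U_n$ with entire functions $f_n$, and $\dot f_n\to0$ away from the poles. Equations (\ref{rec}) and (\ref{diff}) give
\begin{eqnarray}
Q\,(e^{f_0}-1)&=&\Sw[Q],\label{e0}\\
U_{n+1}(e^{f_{n+1}}-1)&=&-\frac{\ddot f_n}{4}+\frac{\dot f_n^2}{16}+\frac{\dot f_n\dot U_n}{8U_n},\qquad n\ge0 .\label{en}
\end{eqnarray}
We suppose that $f_0$ is nonconstant and derive a contradiction. Under this supposition $Q$ is transcendental, since otherwise $e^{f_0}$ would be a rational function without zeros or poles.

We use Nevanlinna theory, which Bank and Laine applied to the related equation for a product of two solutions \cite{bank-laine}. Let $T(r,g)=m(r,g)+N(r,g)$ be the characteristic of a nonconstant meromorphic function $g$. We need the following standard facts \cite{hayman}, in which $r\to\infty$ outside a set of finite length:
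\begin{itemize}
\item $T(r,1/(g-a))=T(r,g)+O(1)$ for each constant $a$;
\item $m(r,\dot g/g)=O(\ln T(r,g)+\ln r)$ and $T(r,\dot g)=O(T(r,g))$;
\item $\ln r=o(T(r,g))$ if $g$ is transcendental;
\item $T(r,g)=o(T(r,e^g))$ if $g$ is entire.
\end{itemize}
Write $T=T(r,Q)$. Each $U_n$ and each $e^{f_n}$ is rational in $Q$ and its derivatives, so its characteristic is $O(T)$. It follows that, for each fixed $n$,
\begin{eqnarray}\label{small}
T(r,f_n)=o(T),\qquad T(r,\dot f_n)=o(T),\qquad m(r,\Sw[Q])=o(T).
\end{eqnarray}
The identity
\begin{eqnarray}
\frac{1}{e^{f_0}-1}=\frac{1}{\dot f_0}\,\frac{d}{dt}\ln(e^{f_0}-1)-1
\end{eqnarray}
gives $m(r,1/(e^{f_0}-1))=o(T)$. Equation (\ref{e0}) now yields $m(r,Q)=o(T)$, so that
\begin{eqnarray}\label{many}
N(r,Q)=T+o(T).
\end{eqnarray}
In particular, $Q$ has poles.

We next show that no $f_n$ is constant. Suppose that $f_{n+1}$ is the first constant one. The right-hand side of Eq.~(\ref{en}) has at most simple poles, whereas $U_{n+1}$ has a pole of order at least two. Both sides must therefore vanish. Equation (\ref{rigid}) then says that $U_n$ has no poles, a contradiction.

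At a pole of order $k\ge3$, Eq.~(\ref{en}) with $n=0$ shows that $e^{f_1}-1$ vanishes to order at least $k-1$. So $\dot f_1$ vanishes there to order at least $k-2\ge k/3$. These poles contribute at most $3N(r,1/\dot f_1)=o(T)$ to Eq.~(\ref{many}). The counting function $N_2(r)$ of the double poles, each counted once, thus satisfies
\begin{eqnarray}\label{double}
N_2(r)=\frac{T}{2}+o(T).
\end{eqnarray}

At a double pole $p$, the terms of order $x^{-2}$ and $x^{-1}$ in Eq.~(\ref{en}) give
\begin{eqnarray}\label{residue}
e^{f_{n+1}(p)}=1,\qquad \gamma\dot f_{n+1}(p)=-\frac14\dot f_n(p),\qquad n\ge0 .
\end{eqnarray}
Hence the entire function $\dot f_{n+1}^2-\dot f_n\dot f_{n+2}$ vanishes at every double pole. Its characteristic is $o(T)$, so by Eq.~(\ref{double}) it vanishes identically. This means that
\begin{eqnarray}
\dot f_n=\rho^n\dot f_0,\qquad \rho=\dot f_1/\dot f_0 .
\end{eqnarray}
Since $\dot f_n\to0$, we have $|\rho|<1$ outside a discrete set. By Liouville's theorem, $\rho$ is a constant with $0<|\rho|<1$.

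For two double poles $p$ and $p'$, Eq.~(\ref{residue}) now gives
\begin{eqnarray}
\rho^n\bigl(f_0(p)-f_0(p')\bigr)=f_n(p)-f_n(p')\in2\pi i\mathbb{Z},\qquad n\ge1 .
\end{eqnarray}
Letting $n\to\infty$, we obtain $f_0(p)=f_0(p')$. So $f_0$ takes one value at all double poles, and $N_2(r)\le T(r,f_0)+O(1)=o(T)$. This contradicts Eq.~(\ref{double}) and proves case (a).

\subsection{Algebraic Frequencies}

In case (b), we may assume that $Q$ is nonconstant and that $F$ is irreducible. Differentiating $F(Q,\dot Q)=0$ shows that the field $\mathcal{F}=\mathbb{C}(Q,\dot Q)$ is closed under $d/dt$, so it contains every $U_n$. It is the field of meromorphic functions on a compact Riemann surface $Y$, and $dt=dQ/\dot Q$ is a meromorphic form on $Y$. Let $\Sigma$ be the finite set consisting of the poles of $Q$ and the zeros and poles of $dt$.

Theorem \ref{thm-turn} applies to the universal cover of $Y\setminus\Sigma$. The zeros and poles of $U_n$ therefore lie in $\Sigma$, and by the argument principle their orders are eventually independent of $n$. For large $n$, the ratio $U_{n+1}/U_n$ has no zeros or poles on $Y$ and is constant. It follows that $U_{n+2}=U_{n+1}$, so the iteration terminates.

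Let $N\ge0$ be the first index with $U_{N+1}=U_N$. If $N=0$, we are done. For $N\ge1$ we use Eqs.~(\ref{liouville}) and (\ref{tower}). All $y_n$, including $y_{-1}$, are algebraic over $\mathcal{F}$, which has transcendence degree one. The first equation of the tower shows that $y_{N-1}$ is an affine function of $\theta$.

Suppose that $y_{N-1}$ is nonconstant. Then $\theta$ is algebraic over $\mathcal{F}$, so $y=y_{N-2}$ is an algebraic function of $\theta$. Its Puiseux expansion gives $y''/y=O(\theta^{-2})$ as $\theta\to\infty$. Equation (\ref{tower}) instead gives $y''/y\to-1$, a contradiction.

Thus $y_{N-1}^{-4}$ is a constant $\kappa$, and $\kappa\ne1$ by the minimality of $N$. If $N=1$, then $U_1/U_0$ is constant, as required. If $N\ge2$, then $y_{N-2}=Az+B/z$, where $z=e^{\nu\theta}$, $\nu^2=\kappa-1$, and $A$ and $B$ are not both zero. So $z$ is algebraic over $\mathcal{F}$, and $y=y_{N-3}$ is an algebraic function of $z$. It satisfies
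\begin{eqnarray}
\frac{\nu^2}{y}\Bigl(z\frac{d}{dz}\Bigr)^2y=\Bigl(Az+\frac Bz\Bigr)^{-4}-1 .
\end{eqnarray}
By Puiseux expansion, the left-hand side is bounded at $z=0$ and $z=\infty$, and is $O((z-z_0)^{-2})$ at any other point $z_0$. The right-hand side has a pole of order four at some $z_0\ne0,\infty$ if $AB\ne0$, and is unbounded at $0$ or $\infty$ if $AB=0$. This contradiction completes the proof of Theorem \ref{thm-class}. \hfill$\square$

\subsection{Comparison with the WKB Method}

Theorem \ref{thm-class} applies to the standard models. For the exponential, hyperbolic and oscillating models of Ref.~\cite{kim-kim}, $\omega^2$ is meromorphic and has a real or imaginary period. The iteration therefore fails unless the frequency is constant. It also fails for every nonconstant meromorphic $\omega^2$ that is bounded below by a positive constant on the real axis. This includes all modes $\omega^2=m_\perp^2+(p-A(t))^2$, with $m_\perp>0$, of a charged field in a nonconstant meromorphic vector potential. It includes as well all the reflectionless frequencies
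\begin{eqnarray}
\omega^2=k^2+\frac{l(l+1)}{\cosh^2t},\qquad k>0,\quad l=1,2,\dots ,
\end{eqnarray}
whose case $l=1$ was analyzed in Refs.~\cite{gjaja2,bhattacharjee}.

To compare the iteration with the WKB series, replace $\omega$ by $\lambda\omega$. Equations (\ref{rec}) and (\ref{diff}) give, by induction, $U_{n+1}/U_n=1+O(\lambda^{-2n-2})$. This is the familiar fact that $\sqrt{U_n}$ reproduces the first $n+1$ terms of the WKB series for $1/2\xi^2$. The two methods nevertheless have different convergence properties. For $t>0$, consider
\begin{eqnarray}
\omega=\frac{\lambda}{(3t)^{2/3}},\qquad \vartheta=\lambda(3t)^{1/3},\qquad w=\frac{1}{\sqrt{2\omega}}\Bigl(1-\frac{i}{\vartheta}\Bigr)e^{-i\vartheta}.
\end{eqnarray}
The function $w$ is an exact normalized solution, and its amplitude satisfies
\begin{eqnarray}
\frac{1}{2\xi^2}=\frac{\omega}{1+\vartheta^{-2}}=\omega\sum_{j\ge0}\frac{(-1)^j}{\vartheta^{2j}} .
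\end{eqnarray}
The formal solution in powers of $\lambda^{-2}$ with leading term $\omega$ is unique, so this is the WKB series. It converges to the exact solution whenever $\vartheta>1$. By Theorem \ref{thm-class}(b), the iteration converges for no $\lambda>0$ and no $t_0>0$.

\section{Conclusion}\label{sec7}

We have determined when the iterated Ermakov-Pinney amplitudes, or equivalently the adiabatic vacua of increasing order, converge for a fixed frequency. The convergent frequencies are analytic and are labeled freely by convergent sequences of vacua at one instant. They include finite-step models generated by linear equations and periodic models that require infinitely many steps. None of them has a complex turning point. Among meromorphic and algebraic frequencies, only those in Eq.~(\ref{family}) occur. The periodic models of Theorem \ref{thm-per} show that this classification cannot be extended to all real-analytic frequencies.

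Failure of convergence means here that some iterate is not positive or that the vacua have no limit. It does not affect the accuracy of the first few iterates for a slowly-varying frequency. We have not decided whether the sequence (\ref{data}) can remain bounded without converging for a meromorphic frequency, nor have we estimated the error at the best stopping point.

\end{document}
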